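\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Tame tori via subgroups of type $A$\\ and good elements via averaging}
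\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Fintzen's theorems on tame tori and good semisimple
elements in reductive groups over non-archimedean local fields of any
characteristic. Wild tori are found inside subgroups of type $A$, and the
exceptional inner forms are settled, each with an exact criterion, by counting
the weights of a minuscule representation. Good elements in the group and in
its Lie algebra come from a single averaging lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

Work on the supercuspidal representations constructed by Adler (\cite{Adler})
and Yu (\cite{Yu}) often requires two properties of a reductive group $G$ over
a non-archimedean local field $k$. The first is that all tori of $G$ are tame.
The second is that the Moy--Prasad cosets of a maximal torus, and of its Lie
algebra, have good representatives. Adler and Roche
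(\cite[Section~5]{Adler-Roche}) studied the second property for Lie algebras.
Fintzen (\cite[Theorems~2.4, 3.3 and 3.6]{Fintzen}) proved that both hold if
$G$ splits over a tame extension and the residual characteristic $p$ does not
divide the order of the Weyl group $W$. For absolutely simple $G$ she also
proved that the first property forces $p\nmid\abs W$, apart from non-split
inner forms of type $A_n$ ($n\geq2$), $D_l$ ($l\geq5$ prime) and $E_6$, for
which she gave sharp bounds on the admissible primes.

We reprove these three theorems. We also determine the admissible primes for
every exceptional inner form, a task that \cite[Remark~2.5]{Fintzen} leaves to
the reader.

The proof in \cite{Fintzen} builds wild tori from cocycles with values in $W$.
These are realized in the quasi-split form by the theorem of Gille and
Raghunathan (\cite{Gille,Raghunathan}), and the tori are then moved to $G$ by
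the transfer of elliptic tori (\cite[\S10]{Kottwitz}). The case analysis uses
cyclic extensions supplied by class field theory, Carter's description of the
conjugacy classes of $W$, and Tits' tables of indices. None of these tools is
needed in Section~\ref{sec-tame}. Besides structure theory and classical facts
on algebras and hermitian forms over $k$, we use only the description of inner
forms by the second cohomology of the center, which also underlies the transfer
of elliptic tori.

The idea is that every group of type $A_{p-1}$ has an evident wild torus, and
that a root system with $p\mid\abs W$ has a subsystem of type $A_{p-1}$. To
define the corresponding subgroup over $k$, we use a maximal torus on whose
characters some Galois element acts by $-1$. It is the intersection of a Borel
subgroup over a quadratic extension with its Galois conjugate. This
construction is classical, see \cite{Weisfeiler} and \cite[Lemma~6.17]{PR};
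tori with such a Galois element also appear in \cite{Fintzen}, where they serve
to ensure ellipticity. For the exceptional primes in types $D_l$ and $E_6$ we
start, as Fintzen does, from the fact that wild inertia would act through a
group of order $p$. We then observe that this group fixes only one or two
weights of a minuscule representation, which is incompatible with the index of
the associated Tits algebra (\cite{Tits-rep}).

In Section~\ref{sec-good} we obtain a good representative of a coset by
averaging any representative over the stabilizer of the coset in $W$. The
argument is the same for the group and the Lie algebra, and it replaces the
analysis of bad primes, indices of connection and fundamental coweights in
\cite{Fintzen}. Averaging a lift over the Weyl stabilizer of its reduction is
also used by Mishra (\cite[Section~4]{Mishra}), to verify the stabilizer
condition for generic elements.

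\medskip
\textbf{Notation.} The local field $k$ may have any characteristic. We fix a
uniformizer $\pi$ and a separable closure $k^s$, with valuation normalized by
$\val(\pi)=1$. We put $\Gamma_E=\Gal(k^s/E)$ and $\Gamma=\Gamma_k$, and we
write $I_p$ for the wild inertia group, a normal pro-$p$ subgroup of $\Gamma$.
Reductive groups are connected, and tori and subgroups are defined over $k$
unless we say otherwise. For a torus $T$, let $X^*(T)$ be its character group
over $k^s$. We call $T$ \textit{tame} if it splits over a tamely ramified
extension, that is, if $I_p$ acts trivially on $X^*(T)$, and \textit{wild}
otherwise. Tameness passes to subtori and is invariant under isogeny.

We write $\Phi$, $\Delta$ and $W$ for the absolute root system, the Dynkin
diagram and the Weyl group of $G$. Simple roots $\alpha_i$ and fundamental
weights $\omega_i=\omega_{\alpha_i}$ are numbered as in \cite{Bourbaki}. The
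group $\Gamma$ acts on $\Delta$, compatibly with its action on the types of
parabolic subgroups. If $G$ is semisimple and $T$ is a maximal torus, then
$\Gamma$ acts on $X^*(T)$ through a homomorphism to $W\rtimes\Aut(\Delta)$ that
lifts the action on $\Delta$. The action on $\Delta$ is trivial exactly when
the semisimple group $G$ is an inner form of a split group; we then say that
$G$ is \textit{inner}. Finally, $\iota=-w_0\in\Aut(\Delta)$ is the opposition
involution, where $w_0$ is the longest element of $W$.

\section{Criterion for tame tori}\label{sec-tame}

For completeness we include the well known easy direction.

\begin{Prop}\label{prop-easy}
Let $G$ be a reductive group that is absolutely simple or splits over a tamely
ramified extension. If $p\nmid\abs W$, then all tori of $G$ are tame.
\end{Prop}

\begin{proof}
Let $T$ be a maximal torus. If $G$ is absolutely simple, then $I_p$ acts on
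$X^*(T)$ through $W\rtimes\Aut(\Delta)$. The order of $\Aut(\Delta)$ is $1$,
$2$ or, in type $D_4$, $6$, and so divides $\abs W$. If $G$ splits over a tame
extension $E$, then $I_p\subset\Gamma_E$ acts through $W$. In both cases a
pro-$p$ group acts through a group of order prime to $p$, hence trivially.
\end{proof}

The converse needs three lemmas. The first is the source of all our wild tori.
Recall that a central simple $k$-algebra of degree $n$ contains every field
extension of $k$ of degree $n$, and that its index is the order of its class in
$\Br(k)=\bQ/\bZ$ (\cite[Chapter~XIII]{Serre}).

\begin{Lemma}\label{lem-A}
The following groups contain a wild torus:
\begin{enumerate}
\item[(1)] $\SL_1(A)$, for a central simple $k$-algebra $A$ whose degree $n$ is
divisible by $p$;
\item[(2)] every semisimple $k$-group of type $A_{p-1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The Eisenstein polynomial $x^n+\pi x+\pi$ has non-zero derivative, so it
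defines a separable totally ramified extension $F/k$ of degree $n$. As
$p\mid n$, the group $I_p$ permutes the $n$ embeddings $F\to k^s$
non-trivially. These embeddings give distinct characters of the norm-one torus
of $F/k$, which is therefore wild. An embedding $F\subset A$ places this torus
in $\SL_1(A)$.

(2) We may assume that the group is simply connected. Inner forms are covered
by (1). An outer form has $p$ odd and, $k$ being local, equals $\SU(h)$ for a
non-degenerate hermitian form $h$ of dimension $p$ over a quadratic extension
$E/k$. Such forms are classified by their determinant in $k^*/N_{E/k}(E^*)$
(\cite[Chapter~10]{Scharlau}). Scaling $h$ by $a\in k^*$ preserves $\SU(h)$ and
multiplies the determinant by $a^p$, which is $a$ modulo norms. So all $h$ give
the same group. Take $F$ as in (1) with $n=p$. Then $EF/E$ is totally ramified
of degree $p$, and we may take $h(x,y)=\operatorname{Tr}_{EF/E}(x\bar y)$ on
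$EF$, where the bar generates $\Gal(EF/F)$. Now $\SU(h)$ contains the torus
defined by $x\bar x=1$ and $N_{EF/E}(x)=1$. Over $E$ it becomes the norm-one
torus of $EF/E$, so it is wild.
\end{proof}

The second lemma is the classical descent construction mentioned in the
introduction.

\begin{Lemma}\label{lem-descent}
Let $G$ be reductive, let $E/k$ be a separable quadratic extension, and let
$\sigma\in\Gamma-\Gamma_E$. Let $P$ be a parabolic subgroup of $G_E$ such that
$\sigma(P)$ is conjugate over $k^s$ to an opposite of $P$. Then some
$G(E)$-conjugate $Q$ of $P$ is opposite to $\sigma(Q)$, and $Q\cap\sigma(Q)$ is
a Levi subgroup of $Q$ defined over $k$.
\end{Lemma}

\begin{proof}
Write $\sigma(P)=xP^-x^{-1}$ with $P^-$ opposite to $P$. The groups $gPg^{-1}$
and $h\sigma(P)h^{-1}$ are opposite whenever $g^{-1}hx\in PP^-$, and this
condition defines a non-empty open subset of $(G\times G)_{k^s}$. The pairs
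$(g,\sigma(g))$ with $g\in G(E)$ are the $k$-points of the reductive group
$\Res_{E/k}G_E$. They are Zariski dense because $k$ is infinite
(\cite[18.3]{Borel}), so one of them lies in the open subset. Put
$Q=gPg^{-1}$. The Levi subgroup $Q\cap\sigma(Q)$ is stable under $\Gamma$,
hence defined over $k$.
\end{proof}

For the third lemma we recall two standard theorems. Let $H$ be a simply
connected semisimple $k$-group and $C$ a central subgroup scheme. Cohomology of
$C$ means flat cohomology.
\begin{enumerate}
\item[(A)] The coboundary map $\delta\colon H^1(k,H/C)\to H^2(k,C)$ is
bijective. This is due to Kneser (\cite{Kneser}) in characteristic zero; for
arbitrary characteristic see \cite{BT3}, \cite{Thang} and
\cite[Section~5]{GA}.
\item[(B)] The cup product identifies $H^2(k,C)$ with
$\Hom(X^*(C)^\Gamma,\bQ/\bZ)$. This is local duality
(\cite[I.2.3 and III.6.10]{Milne}).
\end{enumerate}
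Now let $G$ be simply connected and semisimple, with center $Z$. The group
$\Lambda=X^*(Z)$ is the weight lattice modulo the root lattice, and $W$ acts
trivially on it. Write $G$ as the twist of its quasi-split inner form $G_0$ by
a class $\xi\in H^1(k,G_0/Z)$. By (B) we may regard $\delta(\xi)$ as a
homomorphism
\[ c\colon\Lambda^\Gamma\to\bQ/\bZ. \]
Let $E/k$ be separable quadratic and $\sigma\in\Gamma-\Gamma_E$. Corestriction
$\Br(E)\to\Br(k)$ preserves invariants, so by the projection formula the
homomorphism attached to $G_E$ is
\begin{equation}\label{eq-res}
c_E(\lambda)=c(\lambda+\sigma\lambda)\qquad(\lambda\in\Lambda^{\Gamma_E}).
\end{equation}
Parts (1) and (2) of the next lemma are well known, and the algebra used in
(3) is the Tits algebra of \cite{Tits-rep}.

\begin{Lemma}\label{lem-c}
Let $G$ be simply connected and semisimple.
\begin{enumerate}
\item[(1)] If $c=0$, then $G$ is quasi-split.
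\item[(2)] If $G$ is inner and $c(\omega_\alpha)=0$ for a simple root $\alpha$,
then $G$ has a parabolic subgroup of type $\Delta-\{\alpha\}$ with a Levi
subgroup whose derived group is simply connected and inner.
\item[(3)] Let $G$ be inner, $\omega$ a minuscule weight, and $d$ the order of
$c(\omega)$. For every maximal torus $T$, the cardinality of every
$\Gamma$-stable subset of $W\omega\subset X^*(T)$ is divisible by $d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By (A), the class $\xi$ is trivial.

(2) Let $P_0$ be the standard parabolic subgroup of type $\Delta-\{\alpha\}$ of
the split group $G_0$, and let $M_0$ be its standard Levi subgroup. The derived
group $H$ of $M_0$ is simply connected, with maximal torus $\ker\omega_\alpha$.
So $C=Z\cap\ker\omega_\alpha$ is central in $H$, and
$X^*(C)=\Lambda/\bZ\omega_\alpha$. By (B), $\delta(\xi)$ comes from $H^2(k,C)$,
and by (A) it then comes from a class in $H^1(k,H/C)$. That class maps to
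$\xi$, since $\delta$ is injective on $H^1(k,G_0/Z)$. Twisting by a cocycle
with values in $H/C$ preserves $P_0$, $M_0$ and $H$, which gives the claim.

(3) Let $V$ be the irreducible representation of $G_0$ with highest weight
$\omega$. Its weights are the elements of $W\omega$, each with multiplicity
one, and $Z$ acts on it through $\omega$. Twist $\End(V)$ by the image of $\xi$
in $H^1(k,\PGL(V))$. We obtain a central simple algebra $A$ and a homomorphism
$G\to\GL_1(A)$ that becomes the representation $V$ over $k^s$. By functoriality
of $\delta$ the invariant of $A$ is $\pm c(\omega)$, so $A=M_m(D)$ with $D$ a
division algebra of degree $d$. If $\Omega\subset W\omega$ is $\Gamma$-stable,
then the $T$-equivariant projection onto the weight spaces indexed by $\Omega$
is a $\Gamma$-fixed element of $A\otimes k^s$. It is thus an idempotent of
$M_m(D)$, and its rank $\abs\Omega$ on $V\otimes k^s$ is a multiple of $d$.
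\end{proof}

For an absolutely simple group $G$ with simply connected cover $G^{sc}$, put
\[
N(G)=\begin{cases}
d\cdot m! & \text{if $G^{sc}=\SL_m(D)$, with $D$ a central division algebra of degree $d$},\\
\abs W/l & \text{if $G$ is inner and non-split of type $D_l$, with $l\geq5$ prime},\\
\abs W/5 & \text{if $G$ is inner and non-split of type $E_6$},\\
\abs W & \text{otherwise}.
\end{cases}
\]
This is a divisor of $\abs W$, see Table~\ref{table}. Let $\cS_G$ be the set of
primes that do not divide $N(G)$.

\begin{Thm}\label{thm-tame}
Let $G$ be absolutely simple. All tori of $G$ are tame if and only if
$p\in\cS_G$. In particular:
\begin{enumerate}
\item Unless $G$ is inner and non-split of type $A_n$ $(n\geq2)$, $D_l$
$(l\geq5$ prime$)$ or $E_6$, all tori of $G$ are tame if and only if
$p\nmid\abs W$.
\item Let $G$ be inner of one of these three types. Let $\cS^-$ be the set of
primes not dividing $\abs W$, and $\cS^+$ the set of primes not dividing $n+1$,
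$\abs W/l$ or $\abs W/5$, respectively. Then
$\cS^-\subseteq\cS_G\subseteq\cS^+$, the two bounds differ, and each is
attained by an inner form of $G$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Parts 1 and 2 are \cite[Theorem~2.4]{Fintzen}. The first assertion shows that
our $\cS_G$ is the set of admissible residual characteristics considered there.
\end{Rem}

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$\Phi$ & $A_n$ & $B_n,C_n$ $(n\geq2)$ & $D_n$ $(n\geq4)$ & $E_6$ & $E_7$ & $E_8$ & $F_4$ & $G_2$\\
\hline
$\abs W$ & $(n+1)!$ & $2^n\,n!$ & $2^{n-1}\,n!$ & $2^7\,3^4\,5$ &
$2^{10}\,3^4\,5\cdot7$ & $2^{14}\,3^5\,5^2\,7$ & $2^7\,3^2$ & $2^2\,3$\\
\hline
subsystem & $A_n$ & $A_{n-1}$ & $A_{n-1}$ & $A_5$ & $A_6$ & $A_7$ & $A_2$ & $A_2$\\
\hline
\end{tabular}
\caption{Weyl group orders (\cite{Bourbaki}) and closed subsystems of type $A$.
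In $G_2$ the subsystem consists of the long roots. All the others come from
subdiagrams of $\Delta$.}
\label{table}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm-tame}]
We may assume that $G$ is simply connected and, by
Proposition~\ref{prop-easy}, that $p\mid\abs W$.

\medskip
\textit{Case 1: $G$ is split, or some element of $\Gamma$ acts on $\Delta$ by
$\iota$.} This includes all groups with $\iota=1$. Here $N(G)=\abs W$, so we
have to find a wild torus.

By Table~\ref{table}, $\Phi$ has a closed subsystem $\Psi$ of type $A_{p-1}$.
In type $D_n$ with $n$ even we choose $\Psi$ to be fixed pointwise by
$\Aut(\Delta)$, as follows. If $n\geq6$, then $p\leq n-1$, and we take the
subsystem spanned by $\alpha_1,\dots,\alpha_{p-1}$. If $n=4$, we take the one
spanned by $\alpha_2$ for $p=2$, and by $\alpha_2$ and the highest root for
$p=3$.

It suffices to find a maximal torus $T$ for which $\Psi\subset X^*(T)$ is
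$\Gamma$-stable. Indeed, the root groups of $\Psi$ then generate a semisimple
$k$-subgroup of type $A_{p-1}$ (\cite[\S3]{Borel-Tits}), to which
Lemma~\ref{lem-A}(2) applies. If $G$ is split, a split maximal torus will do.

Otherwise, choose a separable quadratic extension $E/k$ and an element
$\sigma\in\Gamma-\Gamma_E$ that acts on $\Delta$ by $\iota$. If $\iota\neq1$,
then $\Aut(\Delta)=\{1,\iota\}$, and we let $\Gamma_E$ be the kernel of the
action on $\Delta$. If $\iota=1$, note that this kernel fixes at most one
quadratic extension, because $\Aut(\Delta)$ embeds in $S_3$. As $k$ has both an
unramified and a ramified separable quadratic extension, we can take $\sigma$
in the kernel and $E$ not fixed pointwise by $\sigma$. In either case
$\Gamma_E$ acts trivially on $\Delta$ unless the type is $D_n$ with $n$ even.

The element $\sigma$ acts on $\Lambda$ by $-w_0=-1$. Hence $c_E=0$ by
\eqref{eq-res}, and $G_E$ is quasi-split by Lemma~\ref{lem-c}(1).
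Lemma~\ref{lem-descent} gives a Borel subgroup $B$ of $G_E$ opposite to
$\sigma(B)$ and a maximal $k$-torus $T=B\cap\sigma(B)$. Identify $\Delta$ with
the simple roots of $(B,T)$. On $X^*(T)$ the element $\sigma$ acts by an
element of $W\iota=-W$, and it sends positive roots to negative roots. So it
acts by $-1$. The group $\Gamma_E$ preserves $B$, so it acts through
$\Aut(\Delta)$ and fixes $\Psi$ pointwise. Thus $\Psi$ is $\Gamma$-stable.

\medskip
Outside Case 1 we have $\iota\neq1$, and $\Gamma$ acts trivially on $\Delta$.
So $G$ is inner and non-split of type $A_n$ ($n\geq2$), $D_n$ ($n\geq5$ odd) or
$E_6$.

\medskip
\textit{Case 2: type $A_n$.} Write $G=\SL_m(D)$ with $D$ of degree $d$. If $p$
divides $d\cdot m!$, apply Lemma~\ref{lem-A}(1) to the subgroup $\SL_1(D)$ if
$p\mid d$, and to the subgroup $\SL_p$ if $p\leq m$.

Suppose that $p\nmid d\cdot m!$, and let $T$ be a maximal torus. The set
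$W\omega_1$ consists of the $md$ weights of the standard representation, whose
Tits algebra is $M_m(D)$. By Lemma~\ref{lem-c}(3), a $\Gamma$-orbit in it has
size $jd$ with $1\leq j\leq m$, which is prime to $p$. Since $I_p$ is a normal
pro-$p$ subgroup, it divides this orbit into orbits of one common $p$-power
size, which must be $1$. So $I_p$ fixes $W\omega_1$ pointwise, and $T$ is tame.

\medskip
\textit{Case 3: type $D_n$ with $p<n$, or type $E_6$ with $p<5$.} Here
$p\mid N(G)$, and we again have to find a wild torus.

In type $D_n$, let $E/k$ be any separable quadratic extension. As $2\omega_1$
lies in the root lattice, \eqref{eq-res} gives $c_E(\omega_1)=0$. By
Lemma~\ref{lem-c}(2), $G_E$ has a parabolic subgroup of type
$\Delta-\{\alpha_1\}$. This type is preserved by $\Gamma$ and by $\iota$, so
Lemma~\ref{lem-descent} yields a $k$-subgroup of $G$ of type $D_{n-1}$. Since
$n-1$ is even and $p\leq n-1$, its derived group has a wild torus by Case~1.

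In type $E_6$, the weight $\omega_2$ is the highest root, so $c(\omega_2)=0$.
By Lemma~\ref{lem-c}(2), $G$ contains an inner form of $\SL_6$. As $p\mid6$,
Lemma~\ref{lem-A}(1) applies.

\medskip
\textit{Case 4: type $D_n$ with $p=n$, or type $E_6$ with $p=5$.} Here
$p\nmid N(G)$, and we show that all tori are tame. Let $\omega$ be the
minuscule weight $\omega_n$ or $\omega_1$, respectively. It generates
$\Lambda$, which is cyclic of order $4$ or $3$. Since $G$ is not split, $c\neq0$
by Lemma~\ref{lem-c}(1). So the order $d$ of $c(\omega)$ is $2$ or $4$ in type
$D_n$, and $3$ in type $E_6$.

Suppose that $T$ is a wild maximal torus. As $p^2\nmid\abs W$, the image of
$I_p$ in $W$ is a Sylow subgroup, of order $p$. Its set $\Omega$ of fixed
points in $W\omega$ is $\Gamma$-stable because $I_p$ is normal, so $d$ divides
$\abs\Omega$ by Lemma~\ref{lem-c}(3). Sylow subgroups being conjugate, we may
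compute $\abs\Omega$ using any element of order $p$.

In type $D_n$, the set $W\omega$ consists of the vectors
$(\pm\frac12,\dots,\pm\frac12)$ with an even number of minus signs. As $n$ is
odd, an $n$-cycle of the coordinates fixes exactly one of them. So
$\abs\Omega=1$.

In type $E_6$, consider the Weyl group $S_6\subset W$ of the subdiagram $A_5$.
It fixes the highest root $\theta$. The $27$ elements of $W\omega$ are
\[ e_i\pm\tfrac12\theta\quad(1\leq i\leq6)\qquad\text{and}\qquad
-e_i-e_j\quad(1\leq i<j\leq6), \]
where $e_1,\dots,e_6$ are the weights of a six-dimensional fundamental
representation of $A_5$, permuted by $S_6$. The cycle $(1\,2\,3\,4\,5)$ fixes
only $e_6\pm\frac12\theta$. So $\abs\Omega=2$.

In neither type does $d$ divide $\abs\Omega$. This contradiction completes the
proof of the first assertion.

\medskip
Part 1 follows, since $d\cdot m!=\abs W$ if $d=1$ or $md=2$. The inclusions in
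Part 2 follow from the definition of $N(G)$, as $n+1=md$ divides $d\cdot m!$.
The set $\cS^+-\cS^-$ contains the prime divisors of $n$, the prime $l$, or the
prime $5$, respectively. The split form attains $\cS^-$. In type $A_n$, a
division algebra of degree $n+1$ gives a form that attains $\cS^+$. In types
$D_l$ and $E_6$ every non-split inner form attains $\cS^+$. Such forms exist:
by (A) and (B) there is an inner form with $c\neq0$, and by
Lemma~\ref{lem-c}(3) it has no split maximal torus.
\end{proof}

The criterion extends to all reductive groups as follows; this contains
\cite[Corollary~2.6]{Fintzen}.

\begin{Cor}\label{cor-reductive}
Let $G$ be reductive. Write the simply connected cover of its derived group as
$\prod_i\Res_{k_i/k}G_i$, with $k_i/k$ finite separable and $G_i$ absolutely
simple over $k_i$. Then all tori of $G$ are tame if and only if $G$ splits over
a tamely ramified extension and $p\nmid N(G_i)$ for all $i$.
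\end{Cor}

\begin{proof}
Both conditions imply that $G$ splits over a tame extension, so assume this.
Then the maximal central torus of $G$ and the extensions $k_i/k$ are tame, and
$I_p$ is also the wild inertia group of each $k_i$. Up to isogeny, the maximal
tori of $G$ are the products of the central torus with
$\prod_i\Res_{k_i/k}T_i$, where $T_i$ is any maximal torus of $G_i$. The module
$X^*(\Res_{k_i/k}T_i)$ is induced from $X^*(T_i)$, so the normal subgroup $I_p$
acts trivially on one if and only if it does on the other. Now apply
Theorem~\ref{thm-tame} to each $G_i$.
\end{proof}

\section{Construction of good elements}\label{sec-good}

Let $G$ be reductive, and let $T$ be a maximal torus that splits over a finite
tamely ramified Galois extension $E/k$. Write $\ft(E)=\Lie(T)(E)$ and
$\ft=\Lie(T)(k)$. Evaluating characters and their differentials gives
$\Gamma$-equivariant identifications
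\[ \ft(E)=\Hom(X^*(T),E),\qquad T(E)=\Hom(X^*(T),E^*). \]
In these terms the Moy--Prasad filtrations are
\begin{align*}
\ft(E)_r&=\Hom\bigl(X^*(T),\{u\in E\mid\val(u)\geq r\}\bigr)&&(r\in\mathbb R),\\
T(E)_r&=\Hom\bigl(X^*(T),\{u\in E^*\mid\val(u-1)\geq r\}\bigr)&&(r>0).
\end{align*}
Strict inequalities give $\ft(E)_{r+}$ and $T(E)_{r+}$. As $E/k$ is tame, the
groups $\ft_r$, $\ft_{r+}$, $T(k)_r$ and $T(k)_{r+}$ are the $\Gamma$-fixed
points of their counterparts over $E$ (\cite[Section~4]{Yu2}). The indexing is
that of \cite{Fintzen}, and so is the following definition, which for Lie
algebras goes back to \cite[Definition~2.2.4]{Adler}.

\begin{Def}
An element $X\in\Lie(G)(k)$ is \textit{good of depth $r$} if, for some $T$ and
$E$ as above, $X\in\ft(E)_r-\ft(E)_{r+}$ and each root $\alpha$ satisfies
$d\alpha(X)=0$ or $\val(d\alpha(X))=r$. As is customary, $0$ also counts as
good. An element $\gamma\in G(k)$ is \textit{good of depth $r>0$} if, for some
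$T$ and $E$ as above, $\gamma\in T(E)_r-T(E)_{r+}$ and each root $\alpha$
satisfies $\alpha(\gamma)=1$ or $\val(\alpha(\gamma)-1)=r$.
\end{Def}

Both existence theorems are instances of one lemma.

\begin{Lemma}\label{lem-average}
Suppose that $p\nmid\abs W$. Let $U$ be a $\bZ_{(p)}$-module with an action of
$\Gamma$, and $U_+$ a $\Gamma$-stable submodule. Put $L=\Hom(X^*(T),U)$ and
$L_+=\Hom(X^*(T),U_+)$. For every $x\in L^\Gamma$ there is $y\in L^\Gamma$ with
$y\equiv x\pmod{L_+}$ such that each root $\alpha$ satisfies $y(\alpha)=0$ or
$y(\alpha)\notin U_+$.
\end{Lemma}

\begin{proof}
The groups $W$ and $\Gamma$ act on $L$ and preserve $L_+$, and $\Gamma$
normalizes $W$. Let $W_x\subset W$ be the stabilizer of the class of $x$ in
$L/L_+$, and put
\[ y=\frac1{\abs{W_x}}\sum_{w\in W_x}wx. \]
Then $y\equiv x\pmod{L_+}$, and $W_x$ fixes $y$. Since $\Gamma$ fixes $x$, it
normalizes $W_x$ and permutes the summands. So $y\in L^\Gamma$.

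Let $\alpha$ be a root with $y(\alpha)\in U_+$. The reflection $s_\alpha$
satisfies
\[ (s_\alpha y)(\chi)=y(\chi)-\langle\check\alpha,\chi\rangle\,y(\alpha)
\qquad(\chi\in X^*(T)). \]
So $s_\alpha$ fixes the class of $y$, which is the class of $x$. Hence
$s_\alpha\in W_x$, and therefore $s_\alpha y=y$. Evaluating at $\alpha$ gives
$2y(\alpha)=0$. As $s_\alpha$ has order two and $p\nmid\abs W$, the prime $p$
is odd, and $y(\alpha)=0$.
\end{proof}

\begin{Thm}[{\cite[Theorems~3.3 and 3.6]{Fintzen}}]\label{thm-good}
Let $G$ be a reductive group that splits over a tamely ramified extension of
$k$, assume $p\nmid\abs W$, and let $T$ be any maximal torus of $G$.
\begin{enumerate}
\item For $r\in\mathbb R$, each coset in $\ft_r/\ft_{r+}$ has a good
representative.
\item For $r>0$, each non-trivial coset in $T(k)_r/T(k)_{r+}$ has a
representative that is good of depth $r$.
\end{enumerate}
\end{Thm}

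\begin{proof}
By Proposition~\ref{prop-easy}, $T$ splits over a finite tame Galois extension
$E$. The trivial coset in Part 1 contains $0$, so let $x$ represent a
non-trivial coset. Take $U=\{u\in E\mid\val(u)\geq r\}$ in Part 1 and
$U=\{u\in E^*\mid\val(u-1)\geq r\}$ in Part 2, and define $U_+$ by the strict
inequality. These are abelian pro-$p$ groups, hence $\bZ_{(p)}$-modules.
Lemma~\ref{lem-average} gives a $k$-rational element $y$ in the coset of $x$.
It lies in $L-L_+$, and its value at each root is either the identity of $U$ or
an element of $U-U_+$. This says that $y$ is good of depth $r$.
\end{proof}

\begin{thebibliography}{Kne65}

\bibitem[Adl98]{Adler} J.~D. Adler, \textit{Refined anisotropic $K$-types and
supercuspidal representations}, Pacific J. Math. \textbf{185} (1998), 1--32.

\bibitem[AR00]{Adler-Roche} J.~D. Adler and A.~Roche, \textit{An intertwining
result for $p$-adic groups}, Canad. J. Math. \textbf{52} (2000), 449--467.

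\bibitem[Bor91]{Borel} A.~Borel, \textit{Linear algebraic groups}, 2nd ed.,
Springer, 1991.

\bibitem[BoT65]{Borel-Tits} A.~Borel and J.~Tits, \textit{Groupes r\'eductifs},
Publ. Math. IH\'ES \textbf{27} (1965), 55--151.

\bibitem[Bou02]{Bourbaki} N.~Bourbaki, \textit{Lie groups and Lie algebras,
Chapters 4--6}, Springer, 2002.

\bibitem[BrT87]{BT3} F.~Bruhat and J.~Tits, \textit{Groupes alg\'ebriques sur
un corps local. Chapitre III}, J. Fac. Sci. Univ. Tokyo Sect. IA Math.
\textbf{34} (1987), 671--698.

\bibitem[Fin18]{Fintzen} J.~Fintzen, \textit{Tame tori in $p$-adic groups and
good semisimple elements}, arXiv:1801.04955 (2018).

\bibitem[Gil04]{Gille} P.~Gille, \textit{Type des tores maximaux des groupes
semi-simples}, J. Ramanujan Math. Soc. \textbf{19} (2004), 213--230.

\bibitem[GA12]{GA} C.~D. Gonz\'alez-Avil\'es, \textit{Quasi-abelian crossed
modules and nonabelian cohomology}, J. Algebra \textbf{369} (2012), 235--255;
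arXiv:1110.4542.

\bibitem[Kne65]{Kneser} M.~Kneser, \textit{Galois-Kohomologie halbeinfacher
algebraischer Gruppen \"uber $p$-adischen K\"orpern I, II}, Math. Z.
\textbf{88} (1965), 40--47, and \textbf{89} (1965), 250--272.

\bibitem[Kot86]{Kottwitz} R.~E. Kottwitz, \textit{Stable trace formula:
elliptic singular terms}, Math. Ann. \textbf{275} (1986), 365--399.

\bibitem[Mil06]{Milne} J.~S. Milne, \textit{Arithmetic duality theorems}, 2nd
ed., BookSurge, 2006.

\bibitem[Mis26]{Mishra} M.~Mishra, \textit{Construction and exhaustion of
enhanced supercuspidal Langlands parameters from Galois-side Yu data},
arXiv:2611.37564 (2026).

\bibitem[PR94]{PR} V.~Platonov and A.~Rapinchuk, \textit{Algebraic groups and
number theory}, Academic Press, 1994.

\bibitem[Rag04]{Raghunathan} M.~S. Raghunathan, \textit{Tori in quasi-split
groups}, J. Ramanujan Math. Soc. \textbf{19} (2004), 281--287.

\bibitem[Sch85]{Scharlau} W.~Scharlau, \textit{Quadratic and Hermitian forms},
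Springer, 1985.

\bibitem[Ser79]{Serre} J.-P. Serre, \textit{Local fields}, Springer, 1979.

\bibitem[Tha08]{Thang} N.~Q. Thang, \textit{On Galois cohomology of semisimple
groups over local and global fields of positive characteristic}, Math. Z.
\textbf{259} (2008), 457--467.

\bibitem[Tit71]{Tits-rep} J.~Tits, \textit{Repr\'esentations lin\'eaires
irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine
Angew. Math. \textbf{247} (1971), 196--220.

\bibitem[Wei71]{Weisfeiler} B.~Yu. Weisfeiler, \textit{Semisimple algebraic
groups which are split over a quadratic extension}, Math. USSR-Izv. \textbf{5}
(1971), 57--72.

\bibitem[Yu01]{Yu} J.-K. Yu, \textit{Construction of tame supercuspidal
representations}, J. Amer. Math. Soc. \textbf{14} (2001), 579--622.

\bibitem[Yu15]{Yu2} J.-K. Yu, \textit{Smooth models associated to concave
functions in Bruhat--Tits theory}, Autour des sch\'emas en groupes III, Panor.
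Synth\`eses \textbf{47}, Soc. Math. France, 2015, 227--258.

\end{thebibliography}

\end{document}
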